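\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\al}{\alpha}
\newcommand{\ba}{\bar\alpha}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}

\begin{document}

\begin{center}
{\large\bf Nonvanishing boundary conditions and an exactly solvable\\ dark soliton gas in the NLS model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We pass from finitely many dark solitons of the defocusing NLS model to a gas of positive density. Schur's algorithm, applied in the Zhukovsky parameter, gives coordinates on all $N$-dark solitons and all their limits. In these coordinates the model is a semi-infinite Ablowitz--Ladik lattice. Taking the coordinates to be independent, we obtain for every $\beta>0$ a limit of random $N$-dark solitons which is stationary and mixing in space and time. The joint law of the field and all its derivatives at a point is explicit. The intensity has the Beta$(1,\beta)$ distribution, and the density of states in the gap is the constant $\beta/(\pi(\beta+1))$.
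\end{abstract}

The defocusing nonlinear Schr\"odinger model (NLS) describes repulsive Bose condensates and light in fibres with normal dispersion. On a background of amplitude $\rho$ it reads
\begin{equation}\label{nls}
i\pa_t\psi+\pa_{xx}\psi-2(|\psi|^2-\rho^2)\psi=0 .
\end{equation}
Its dark solitons satisfy the nonvanishing boundary conditions $|\psi|\to\rho$ as $x\to\pm\infty$. We set $\rho=1$, since the general case is $\rho\,\psi(\rho x,\rho^2t)$. The space part of the Lax pair is the self-adjoint problem
\begin{equation}\label{zs}
\pa_x\begin{pmatrix}y_1\\y_2\end{pmatrix}
=i\begin{pmatrix}\zeta&-\psi\\ \bar\psi&-\zeta\end{pmatrix}\begin{pmatrix}y_1\\y_2\end{pmatrix},
\qquad \zeta=\frac12\Big(z+\frac1z\Big).
\end{equation}
The Zhukovsky function $\zeta(z)$ maps the unit disc onto the complement of $[-1,1]$. Each dark soliton contributes one eigenvalue in the gap $(-1,1)$.

Dos Santos, Blas and da Silva \cite{source} combined a Zhukovsky parameter with dressing transformations and $\tau$ functions to construct one and two dark solitons. The solutions with any finite number $N$ of dark solitons go back to Zakharov and Shabat \cite{ZS}. For $N\to\infty$, deterministic gases were constructed recently by Riemann--Hilbert methods \cite{BWYZ,YGC}. Those of \cite{BWYZ} tend to a finite-gap wave at one end of the line and to the constant background at the other.

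The kinetic theory of solitons deals instead with a statistically homogeneous random gas. Tovbis and Wang \cite{TW} derived its dispersion relations for \eqref{nls}, and computed the kurtosis of condensates and diluted condensates. They take a thermodynamic limit of spectral quantities, and they point out that the existence of a limit of the solutions themselves is in general unclear. For the focusing model, Congy and El \cite{CE} derived intensity distributions in a semiclassical regime. To our knowledge, no dark soliton gas in the literature has been proved to be stationary and mixing, or has an exactly known local law. We construct such gases.

To state the result, attach to a field with $|\psi|<1$ the local fields
\begin{equation}\label{local}
\al_{-1}=0,\qquad \al_0=\psi,\qquad
\al_{n+1}=\frac{-i\,\pa_x\al_n}{1-|\al_n|^2}-\al_{n-1}.
\end{equation}
As long as they lie in the open unit disc, $\al_0,\dots,\al_n$ carry the same information as $\psi,\pa_x\psi,\dots,\pa_x^n\psi$. Let $\Omega$ be the set of sequences $\al=(\al_n)_{n\ge0}$ with $|\al_n|\le1$.

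\begin{theorem}
To every $\al\in\Omega$ corresponds a smooth global solution $\psi_\al$ of \eqref{nls}, defined by \eqref{psi} below. The $N$-dark solitons are exactly the $\psi_\al$ for which $\al_N$ is the first entry of modulus one. The locally uniform limits of dark multisolitons are exactly the $\psi_\al$, $\al\in\Omega$. If all $|\al_n|<1$, the $\al_n$ are the values at $x=t=0$ of the fields \eqref{local}.

Now let $\beta>0$, and let the $\al_n$ be independent with density
\begin{equation}\label{law}
\frac\beta\pi\,(1-|\al_n|^2)^{\beta-1},\qquad|\al_n|<1 .
\end{equation}
The random solution $\psi=\psi_\al$ has the following properties.
\begin{enumerate}
\item[(i)] There are random $N$-dark solitons $\psi^{(N)}$ such that, almost surely, $|\psi-\psi^{(N)}|\le e^{c(|x|+|t|)-N}$ for all $x,t,N$. The constant $c$ is absolute.
\item[(ii)] The law of $\psi$ is invariant under translations in $x$ and $t$. At every point $(x,t)$ the fields \eqref{local} are independent with density \eqref{law}. In particular
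\[
\mathbb P\big(|\psi(x,t)|^2>I\big)=(1-I)^\beta,\qquad 0\le I\le1 .
\]
\item[(iii)] It is mixing: for all square integrable functionals $F,G$,
\[
\E\big[F(\psi)\,G(\psi(\cdot+x,\cdot+t))\big]\to\E F\;\E G
\qquad\text{as }|x|+|t|\to\infty .
\]
\item[(iv)] Almost surely, on $-1<\zeta<1$, the problem \eqref{zs} has the density of states $\beta/(\pi(\beta+1))$ per unit length.
\end{enumerate}
\end{theorem}

Several ingredients come from earlier work. Remling and Zeng \cite{RZ}, following Marchenko \cite{Mar}, parametrize reflectionless Dirac operators by one holomorphic function, which is our $s(z)$ up to conformal maps. Vekslerchik \cite{Vek} embedded the complex AKNS hierarchy in the Ablowitz--Ladik hierarchy, in other variables. The Poisson bracket on Schur parameters is due to Nenciu and Simon \cite{Simon}, and brackets of the type \eqref{AB} are computed in \cite{CS}. The law \eqref{law} is the known Gibbs state of the Ablowitz--Ladik lattice without boundary \cite{Gibbs}, and master symmetries of that lattice appear in \cite{ZC}. The idea of reducing local fields to determinants modulo total derivatives comes from \cite{NS}. The idea of deducing mixing from a commutator comes from the theory of horocycle flows \cite{shear}. All the identities that we need are proved below.

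\section{The Schur transformation}

For $\al\in\Omega$ put $p_n=1-|\al_n|^2$ and $q=\al_0$. Schur's transformation
\begin{equation}\label{schur}
s_n(z)=z\,\frac{\al_n+s_{n+1}(z)}{1+\ba_ns_{n+1}(z)},\qquad s=s_0,
\end{equation}
defines power series $s_n$. The coefficient of $z^k$ in $s_n$ is a polynomial in $\al_n,\dots,\al_{n+k-1}$ and their conjugates. We use three standard facts \cite[Section 1.3]{Simon}. The series converge for $|z|<1$, with $|s_n(z)|\le|z|$. If $|\al_N|=1$, then $s_N=\al_Nz$. The coefficient of $z^{n+1}$ in $s$ is $p_0\cdots p_{n-1}\al_n$ plus a function of $\al_0,\dots,\al_{n-1}$.

Let $\cP$ be the algebra of polynomials in the $\al_n,\ba_n$. A star on a series conjugates its coefficients. Let $\cA\subset\cP$ be the unital algebra generated by the coefficients of $s$ and $s^*$. By the third fact, these coefficients are coordinates on the set where all $|\al_n|<1$. We use two spectral parameters $z,w$ and write
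\[
\la=z+\frac1z,\qquad\nu=w+\frac1w,\qquad s=s(z),\qquad u=s(w),\qquad v=s^*(w).
\]
Power series in $z,w$ are also power series in $1/\la,1/\nu$. One such series is
\begin{equation}\label{dd}
\frac{s-u}{\nu-\la}=\frac{zw}{1-zw}\,\frac{s(z)-s(w)}{z-w}.
\end{equation}

\subsection{The commuting flows}

With $\pa_n=\pa/\pa\al_n$, consider the bracket
\[
\{F,G\}=i\sum_np_n(\pa_nF\,\bar\pa_nG-\bar\pa_nF\,\pa_nG)
\]
and the formal Hamiltonians $H_m$ given by
\begin{equation}\label{H}
\sum_{m\ge1}H_mw^m=\log(1-uv)+\sum_{n\ge0}\big(b_n(w)+b_n^*(w)\big),
\qquad b_n=\log(1+\ba_ns_{n+1}).
\end{equation}
Each $H_m$ consists of a boundary term and of the translates of one polynomial in $\al_0,\dots,\al_m$. All these terms are real and invariant under a common rotation of the $\al_n$. Thus $X_m=\{\cdot,H_m\}$ is a real derivation of $\cP$, and $X_m\al_n$ involves only the $\al_l$ with $|l-n|\le m$. Let $X_0$ be the rotation, $X_0\al_n=i\al_n$, and define $Y_k$ by
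\[
Y(\nu)=\sum_{k\ge0}Y_k\,\nu^{-k-1}=\frac1{w^{-1}-w}\sum_{m\ge0}X_mw^m .
\]
Then $Y_k$ is $X_k$ plus a real combination of $X_0,\dots,X_{k-1}$. In particular $Y_0=X_0$, $Y_1=X_1$ and $Y_2=X_2+2X_0$.

\begin{lemma}\label{flows}
The $Y_k$ commute, and
\begin{equation}\label{ric}
Y(\nu)\,s=\frac{iQ}{\nu-\la},\qquad Q=\frac{(s-u)(1-vs)}{1-uv}.
\end{equation}
Moreover, let
\begin{equation}\label{K}
K=\sum_{k\ge0}K_k(z)\,\nu^{-k-1}=\frac{i\,v\,(s-u)}{(1-uv)(\nu-\la)} .
\end{equation}
For fixed $j,k$, the coefficient of $z^j$ in $K_k-Y_k\sum_{l<n}b_l(z)$ is bounded on $\Omega$ uniformly in $n$, and it depends only on the $\al_l$ with $|l-n|\le j+k$.
\end{lemma}

\begin{proof}
First fix $\al_N=\gamma$ with $|\gamma|=1$. Since $p_N=0$, this variable is constant for the bracket. We have $s_n=A_n/B_n$ for $n\le N$, where
\[
A_N=\gamma z,\quad B_N=1,\qquad A_n=z(A_{n+1}+\al_nB_{n+1}),\quad B_n=\ba_nA_{n+1}+B_{n+1}.
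\]
We claim that $\{A_n(z),A_n(w)\}=\{B_n(z),B_n(w)\}=0$ and
\begin{equation}\label{AB}
\{A_n(z),B_n(w)\}=i\Lambda_n,\qquad
\Lambda_n=\frac{wA_n(z)B_n(w)-zA_n(w)B_n(z)}{z-w}.
\end{equation}
This is clear for $n=N$. Assume it for $n+1$. The first two brackets vanish for $n$ because $\Lambda_{n+1}$ is symmetric in $z,w$. The third is
\[
ip_nz\big(\Lambda_{n+1}+A_{n+1}(w)B_{n+1}(z)\big)
=ip_nzw\,\frac{A_{n+1}(z)B_{n+1}(w)-A_{n+1}(w)B_{n+1}(z)}{z-w},
\]
which equals $i\Lambda_n$. This proves the claim.

Write $A=A_0$ and $B=B_0$, so that $\log B=\sum_{n<N}b_n$. The recursion also gives
\begin{equation}\label{refl}
B^*(w)=\bar\gamma w^{N+1}A(1/w),\qquad A^*(w)=\bar\gamma w^{N+1}B(1/w).
\end{equation}
Hence $\tilde u=s(1/w)$ equals $1/v$. Up to terms independent of $\al_0,\dots,\al_{N-1}$, the series \eqref{H} is $\log D(w)$, with
\[
D(w)=(BB^*-AA^*)(w)=\bar\gamma w^{N+1}B(w)B(1/w)(\tilde u-u).
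\]
Put $R(w)=-s+z(s-u)/(z-w)$. From \eqref{AB},
\[
\{s,\log B(w)\}=iR(w),\quad\{s,u\}=i(s-u)R(w),\quad\{\log B(z),u\}=-iR(w).
\]
We use these rational identities at $w$ and at $1/w$. With
\[
\chi=\frac z{z-w}-\frac z{z-w^{-1}}=\frac{w^{-1}-w}{\nu-\la}
\]
they give
\begin{align}
\{s,\log D(w)\}&=i\chi\,\frac{(s-u)(\tilde u-s)}{\tilde u-u}-is,\label{sD}\\
\{\log B(z),\log D(w)\}&=i\chi\,\frac{s-u}{\tilde u-u}+\frac{iz}{z-w^{-1}}.\label{BD}
\end{align}
Let $\tilde s=s(1/z)$. Since $\chi$ is unchanged by $z\to1/z$, equation \eqref{sD} yields
\[
\{\log(\tilde s-s),\log D(w)\}=i\chi\,\frac{u+\tilde u-s-\tilde s}{\tilde u-u}-i .
\]
Adding \eqref{BD} at $z$ and at $1/z$, we find
\begin{equation}\label{DD}
\{\log D(z),\log D(w)\}=i\Big(\chi+\frac z{z-w^{-1}}+\frac w{w-z}-1\Big)=0 .
\end{equation}

Equation \eqref{sD} is \eqref{ric}. By \eqref{DD} the fields $X_m$, $m\ge1$, commute on $\al_0,\dots,\al_N$, and they commute with $X_0$ by rotation invariance. Each coefficient of \eqref{ric}, and each $[X_m,X_l]\al_n$, involves finitely many variables. Choosing $N$ beyond them proves these identities on all of $\Omega$.

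Finally, call $J_n$ the coefficient in the last assertion. It involves only the $\al_l$ with $l\le n+j+k$, so we may evaluate it with $\al_N=1$, $N=n+j+k+1$. By \eqref{BD} and $X_0B=0$, the difference $K-Y(\nu)\log B$ is a numerical series independent of $N$. So $J_n$ is a fixed constant plus the coefficient of $z^j$ in $Y_k\sum_{n\le l<N}b_l$. This sum has $j+k+1$ uniformly bounded terms, and none involves an $\al_l$ with $l<n-k$.
\end{proof}

For a real polynomial $h=\sum h_k\la^k$ put $Y[h]=\sum h_kY_k$ and $|h|=\sum|h_k|$. The field $Y[h]$ is a polynomial vector field on $\ell^\infty$, and $Y[h]p_n$ is divisible by $p_n$. Its flow therefore exists on $\Omega$ for all times and preserves each condition $|\al_n|<1$ or $|\al_n|=1$. Let $\Phi_h$ be its time-one map. By the lemma, $\Phi_h\Phi_{\tilde h}=\Phi_{h+\tilde h}$.

The Jacobian of $Y[h]$ is a band matrix with entries $O(|h|)$ on the convex set $\Omega$. It is thus bounded for the norm $\|\xi\|=\sup_ke^{-k}|\xi_k|$. Gronwall's inequality in this norm applies to the flow and to its linearization. It gives, for $F\in\cP$,
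\begin{equation}\label{cone}
\|\Phi_h\al-\Phi_h\tilde\al\|\le e^{c|h|}\|\al-\tilde\al\|,\qquad
|\nabla_k(F\circ\Phi_h)|\le C_F\,e^{c|h|-k}.
\end{equation}
Here $\nabla_k$ is the gradient in $\al_k$, and $c$ depends only on a bound for $\deg h$.

We can now recover the NLS model. The coefficients of $\nu^{-2}$ and of $z$ in \eqref{ric} are
\begin{equation}\label{low}
Y_1s=i(\la s-q-\bar qs^2),\qquad Y(\nu)q=\frac{iu}{1-uv}.
\end{equation}
Write $s=q\la^{-1}+c_2\la^{-2}+c_3\la^{-3}+\cdots$. Then $Y_1q=ic_2$, $Y_1c_2=i(c_3-|q|^2q)$ and $Y_2q=i(c_3+|q|^2q)$. It follows that $X_2q=-iX_1^2q+2i(|q|^2-1)q$. Therefore
\begin{equation}\label{psi}
\psi_\al(x,t)=\al_0(x,t),\qquad\al(x,t)=\Phi_{x\la-t(\la^2-2)}\,\al,
\end{equation}
is a smooth global solution of \eqref{nls}. Since $H_1=\sum(\ba_n\al_{n+1}+\al_n\ba_{n+1})$, translation in $x$ is the semi-infinite Ablowitz--Ladik lattice
\[
\pa_x\al_n=i(1-|\al_n|^2)(\al_{n+1}+\al_{n-1}),\qquad\al_{-1}=0 .
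\]
This is the recursion \eqref{local}.

\subsection{The $N$-dark soliton solution}

Let $|\al_0|,\dots,|\al_{N-1}|<1$ and $\al_N=\gamma$ with $|\gamma|=1$. The polynomial $B=\prod_{n<N}(1+\ba_ns_{n+1})$ has no zero in the closed disc. By \eqref{refl}, $s$ is a Blaschke product of degree $N+1$, equal to $\gamma z^{N+1}\bar B/B$ on the circle. So
\[
\Theta(\theta)=\arg s(e^{i\theta})-\arg s(e^{-i\theta})
\]
increases strictly from $0$ to $2\pi(N+1)$ on $[0,\pi]$. Define $0<\theta_1<\dots<\theta_N<\pi$ by $\Theta(\theta_j)=2\pi j$, and put $z_j=e^{i\theta_j}$. Then $s(z_j)=s(1/z_j)$. The $z_j$ are zeros of $D$, so they are conserved by \eqref{DD}.

On the circle, $z^{-N-1}B(z)/B(1/z)$ has the argument $-\Theta/2$. Its value at $z_j$ is therefore $(-1)^je^{2\eta_j}$ with $\eta_j$ real. Subtracting \eqref{BD} at $1/z_j$ from \eqref{BD} at $z_j$ gives $X_m\eta_j=\sin m\theta_j$. Hence
\begin{equation}\label{eta}
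\eta_j=x\sin\theta_j-t\sin2\theta_j+\eta_j^0 .
\end{equation}

Write $A=\sum_{k=1}^{N+1}a_kz^k$, where $a_1=q$ and $a_{N+1}=\gamma$. The relations $A(z_j)=(-1)^je^{2\eta_j}z_j^{N+1}A(1/z_j)$ form the linear system
\[
\sum_{k=1}^{N+1}a_k\,g_j(k)=0,\qquad
g_j(k)=\sum_{\sigma=\pm1}\sigma^{j-1}e^{\sigma\left(i\theta_j(k-\frac{N+1}2)-\eta_j\right)} .
\]
Expand $\det(g_j(k+l))_{j,k=1}^N$ into Vandermonde determinants, and note that $\sin\frac12(\sigma_j\theta_j-\sigma_k\theta_k)$ has the sign $\sigma_j$ when $k<j$. The result is $(2i)^{N(N-1)/2}\tau_l$, with
\[
\tau_l=\sum_{\sigma\in\{\pm1\}^N}\ \prod_{k<j}\Big|\sin\frac{\sigma_j\theta_j-\sigma_k\theta_k}2\Big|\;
\exp\sum_{j=1}^N\sigma_j(il\theta_j-\eta_j).
\]
Since $\tau_0>0$, Cramer's rule gives
\begin{equation}\label{tau}
\psi_\al=(-1)^N\gamma\,\frac{\tau_1}{\tau_0}.
\end{equation}
This is the classical {\bf $N$-dark soliton} \cite{ZS} in $\tau$-function form. For $N=1$ it is $-\gamma(\cos\theta_1-i\sin\theta_1\tanh\eta_1)$.

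All values of the parameters occur. Given the $\theta_j$, put $d_0=1-z$, $d_{N+1}=1+z$, and $d_j=1-2z\cos\theta_j+z^2$ for $1\le j\le N$. The real rational function $M=\prod_{j\text{ odd}}d_j\big/\prod_{j\text{ even}}d_j$ satisfies $M(0)=1$ and $M(1/z)=-M(z)$. So it is a real combination of the functions $(a+z)/(a-z)$, where $a$ runs over its $N+1$ poles. The coefficients add up to one, and they have a common sign because zeros and poles interlace. Hence $s=(M-1)/(M+1)$ is a Blaschke product of degree $N+1$, vanishing at $0$, with the prescribed $\theta_j$. Inverting \eqref{schur} lowers the degree by one at each step and gives its parameters $\al_0,\dots,\al_N$. Finally, $\det(\sin m\theta_j)_{m,j=1}^N\ne0$, so the flows of $X_1,\dots,X_N$ produce all values of the $\eta_j^0$. The flow of $X_0$ produces all values of $\gamma$.

\subsection{The limit $N\to\infty$}

The set $\Omega$ is compact for $\|\cdot\|$. By \eqref{cone}, the map $\al\mapsto\psi_\al$ is continuous for locally uniform convergence. Its image is therefore closed, and it contains every dark multisoliton.

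Conversely, if some $|\al_n|=1$, then $\psi_\al$ is one of the solutions \eqref{tau}. Otherwise, replace $\al_N$ by a nearest point of the unit circle. This gives an $N$-dark soliton $\psi^{(N)}$, and \eqref{cone} yields, with a new absolute constant $c$,
\[
|\psi_\al(x,t)-\psi^{(N)}(x,t)|\le e^{c(|x|+|t|)-N}.
\]
This proves the deterministic part of the theorem, and part (i).

\section{The dark soliton gas}

Let $\mu$ be the product of the laws \eqref{law}, with expectation $\E$. We call the random solution $\psi_\al$ the {\bf dark soliton gas} with parameter $\beta$. The algebra $\cA$ is dense in $L^2(\mu)$, since it consists of bounded functions, is closed under conjugation, and determines $\al$ almost surely.

Let $\cD$ be the linear span of the functions $F\circ\Phi_h$, with $F\in\cP$ and $h$ a real polynomial. It is stable under all the flows and all the $Y[h]$. By \eqref{cone}, the chain rule on $\cD$ gives absolutely convergent series.

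We first prove that $\mu$ is invariant. Mixing then takes three steps. A function invariant under all the flows is constant. A master symmetry makes certain total derivatives decorrelate. Finally, these total derivatives are dense among the functions of mean zero.

\subsection{The invariant measure}

Since $p_n^\beta$ vanishes on the circle, integration by parts gives
\begin{equation}\label{ibp}
\E[p_n\pa_nG]=\beta\,\E[\ba_nG],\qquad\E[p_n\bar\pa_nG]=\beta\,\E[\al_nG].
\end{equation}
Hence $\E\{G,P\}=-\beta\,\E[G\,X_0P]$ for $G\in\cD$ and $P\in\cP$. Every local term $P$ of $H_m$ satisfies $X_0P=0$, and $X_0$ itself preserves $\mu$. Summing over the local terms, we obtain
\begin{equation}\label{inv}
\E\big[Y[h]G\big]=0,\qquad G\in\cD .
\end{equation}
So $\E[F\circ\Phi_{Th}]$ does not depend on $T$, and every $\Phi_h$ preserves $\mu$. By \eqref{psi}, the translate of $\psi_\al$ by $(x,t)$ is $\psi_{\al(x,t)}$. This proves (ii).

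\subsection{The total derivatives}

\begin{lemma}\label{ergodic}
If $\Gamma\in L^2(\mu)$ and $\E[\Gamma\,Y_kF]=0$ for all $k\ge0$ and $F\in\cP$, then $\Gamma$ is constant.
\end{lemma}

\begin{proof}
By \eqref{inv} we may assume $\E\Gamma=0$. It suffices to show that $\ell(F)=\E[\Gamma F]$ vanishes on $\cA$. Define $U=1+\sum_{j\ge1}U_j\la^{-j}$ and $V=\sum_{j\ge1}V_j\la^{-j}$ by
\[
U+V=\frac{1+s}{1-s},\qquad U-V=\frac{1+s^*}{1-s^*}.
\]
The $U_j$ and $V_j$ generate $\cA$. Equation \eqref{ric} and its conjugate become
\begin{align}
Y(\nu)U(\la)&=\frac{i\,U(\la)\,(V(\la)-V(\nu))}{U(\nu)(\nu-\la)},\label{YU}\\
Y(\nu)V(\la)&=\frac{i\,\big[(V(\la)-V(\nu))^2+U(\la)^2-U(\nu)^2\big]}{2U(\nu)(\nu-\la)}.\label{YV}
\end{align}
We apply $\ell$ to formal series coefficient by coefficient.

\emph{Polynomials in the $U_j$.} Let $[\,\cdot\,]_+$ denote the polynomial part in $\la$, and put
\[
\omega_k(\la)=U(\la)\Big[\frac{\la^k}{U(\la)}\Big]_+,\qquad
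\omega(\la,\nu)=\sum_{k\ge0}\omega_k(\la)\nu^{-k-1}=\frac{U(\la)}{U(\nu)(\nu-\la)} .
\]
By \eqref{YU},
\[
Y(\nu_2)\,\omega(\la,\nu_1)=\frac{i\,U(\la)}{U(\nu_1)U(\nu_2)}\,V[\la,\nu_1,\nu_2],
\]
where the last factor is the second divided difference of $V$. This is symmetric in $\nu_1,\nu_2$, so $Y_j\omega_k=Y_k\omega_j$. Next, \eqref{ric} and \eqref{K} give
\[
K+Y(\nu)\log(1-s)=\frac{-i(s-u)(1-v)}{(1-s)(1-uv)(\nu-\la)}
=\frac{(U+V)(\la)-(U+V)(\nu)}{2i\,U(\nu)(\nu-\la)} .
\]
Subtracting the conjugate identity, we get
\[
\omega(\la,\nu)=\frac1{\nu-\la}+i\Big(K-K^*+Y(\nu)\log\frac{1-s}{1-s^*}\Big).
\]

Fix a power of $\la$, and let $a_k$ be its coefficient in $\omega_k$. The sequence $(a_k)$ is closed, in the sense that $Y_ja_k=Y_ka_j$. By the last formula and Lemma \ref{flows}, there are $G_n\in\cP$, independent of $k$, such that $a_k-Y_kG_n$ is bounded uniformly in $n$ and involves only the $\al_l$ with $l\ge n-O(1)$. The sequence $(a_k-Y_kG_n)_k$ is again closed.

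Take $r$ such sequences as the rows of a determinant $\Delta$, with columns $k=0,\dots,r-1$. If all rows are closed, the cofactors $C_k$ of any one row satisfy $\sum_kY_kC_k=0$. Subtracting $(Y_kG)_k$ from that row then changes $\Delta$ by $-\sum_kY_k(GC_k)$, which leaves $\ell(\Delta)$ unchanged. We do this to each row in turn and obtain $\ell(\Delta)=\E[\Gamma\Delta_n]$. Here $\Delta_n$ is uniformly bounded and involves only the $\al_l$ with $l\ge n-O(1)$.

The function $\Gamma$ is an $L^2$ limit of centred functions of finitely many variables. By independence, $\E[\Gamma\Delta_n]\to0$, so $\ell(\Delta)=0$. Since $[\la^k/U]_+$ is monic of degree $k$,
\[
\det\big(\omega_{k-1}(\la_j)\big)_{j,k=1}^r=\prod_{j<k}(\la_k-\la_j)\,\prod_{j=1}^rU(\la_j).
\]
The ring of these Laurent series has no zero divisors, so $\ell(U(\la_1)\cdots U(\la_r))=0$. Thus $\ell$ vanishes on all polynomials in the $U_j$.

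\emph{Factors $V_j$.} We show that
\[
S=\ell\big(P\,V(\nu_1)\cdots V(\nu_m)\big)
\]
vanishes for each monomial $P$ in the $U_j$. We use induction on $m$, and for fixed $m\ge1$ induction on the weight of $P$, where $U_j$ has weight $j$.

Put $Z(\nu)=-2iU(\nu)Y(\nu)$. Setting $\la=\nu$ in \eqref{YU} gives $Y(\nu)U(\nu)=-i\pa_\nu V(\nu)$. The hypothesis $\ell\big(Y(\nu)(U(\nu)G)\big)=0$ therefore reads
\[
2\,\ell\big(G\,\pa_\nu V(\nu)\big)=\ell\big(Z(\nu)G\big).
\]
Take $\nu=\nu_j$ and $G=P\prod_{l\ne j}V(\nu_l)$, and sum over $j$. The left side is $2\sum_j\pa S/\pa\nu_j$. On the right there are three kinds of terms.
\begin{itemize}
\item The terms containing $(V(\nu_l)-V(\nu_j))^2/(\nu_j-\nu_l)$ cancel in pairs under $j\leftrightarrow l$.
\item The other terms coming from \eqref{YV} have $m-2$ factors $V$, so they vanish by induction.
\item The terms containing $Z(\nu_j)P$ have $m$ factors $V$. By \eqref{YU}, $Z(\nu)U_k$ is a combination of products $U_aV_b$ with $0\le a<k$ and $U_0=1$. So these terms have smaller weight in the $U_j$, and they vanish by induction.
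\end{itemize}
Hence each homogeneous part of $S$ is invariant under a common translation of the $\nu_j$. It is a polynomial in the $1/\nu_j$ without constant term. Sending the translation to infinity shows that it is zero.
\end{proof}

\subsection{The master symmetry}

Define a real derivation $L$ of $\cP$ by
\begin{equation}\label{L}
L\al_n=p_n\big((n+2)\al_{n+1}-n\al_{n-1}\big)+i\phi_n\al_n,\qquad
i\phi_n=\sum_{k<n}(\al_k\ba_{k+1}-\ba_k\al_{k+1}).
\end{equation}
Define real polynomials $e_k\in\cP$ by
\[
\sum_{k\ge0}e_k\nu^{-k-1}=\frac{2uv}{1-uv},
\]
and put $e[h]=\sum h_ke_k$. Note that $e_0=0$.

\begin{lemma}\label{comm}
For every real polynomial $h$,
\begin{equation}\label{LY}
\big[L,Y[h]\big]=Y[(\la^2-4)h']+e[h]\,Y_0 .
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume that all $|\al_n|<1$. Put $f_n=s_n/z$ and
\begin{align*}
R_n={}&(1-z^2)\pa_zf_n+(f_n-\al_n)\Big(\frac{n+1}z+n\ba_{n-1}f_n\Big)\\
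&-(1-\ba_nf_n)\big((n+1)zf_n+n\al_{n-1}\big)+i\phi_nf_n .
\end{align*}
We claim that $Lf_0=R_0$. The function $S=s_{n+1}=(f_n-\al_n)/(1-\ba_nf_n)$ has the differential
\[
dS=p_n^{-1}\big[(1+\ba_nS)^2df_n-(1+\ba_nS)\,d\al_n+S(\al_n+S)\,d\ba_n\big].
\]
Substitute $R_n,L\al_n,L\ba_n$ for $df_n,d\al_n,d\ba_n$. The terms with $\al_{n-1}$ and $\ba_{n-1}$ outside $\phi_n$ cancel, and we obtain
\begin{align*}
&(1-z^2)\pa_zS+(1+\ba_nS)\big((n+1)f_{n+1}-(n+2)\al_{n+1}\big)\\
&\qquad-(\al_n+S)\big((n+1)z-(n+2)\ba_{n+1}S\big)+i\phi_nS=zR_{n+1}.
\end{align*}
Thus $Lf_n-R_n=zp_n(1+\ba_nS)^{-2}(Lf_{n+1}-R_{n+1})$. So $Lf_0-R_0$ is divisible by every power of $z$, which proves the claim. Since $(1-z^2)\pa_z=(4-\la^2)\pa_\la$, the claim says that
\begin{equation}\label{Ls}
Ls=(4-\la^2)\pa_\la s-q+\bar qs^2 .
\end{equation}

The last two terms of \eqref{Ls} contribute $\bar q(s+u)$ to $L\log(s-u)$, $qv+\bar qs$ to $L\log(1-vs)$, and $qv+\bar qu$ to $L\log(1-uv)$. Therefore
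\[
LQ=(4-\la^2)\pa_\la Q+(4-\nu^2)\pa_\nu Q+2\bar qsQ .
\]
Combining this with \eqref{ric}, \eqref{low} and \eqref{Ls}, we find
\begin{align*}
[L,Y(\nu)]\,s&=\frac{i(4-\nu^2)\pa_\nu Q}{\nu-\la}-\frac{i(4-\la^2)Q}{(\nu-\la)^2}+\frac{i(u+vs^2)}{1-uv}\\
&=\pa_\nu\big((4-\nu^2)Y(\nu)s\big)+\frac{1+uv}{1-uv}\,Y_0s .
\end{align*}
The coefficient of $\nu^{-k-1}$ is \eqref{LY} for $h=\la^k$, applied to $s$. Both sides of \eqref{LY} are real derivations, and the coefficients of $s$ are coordinates. So \eqref{LY} holds on $\cP$.
\end{proof}

Define a linear map on real polynomials by
\[
\delta h=(\la^2-4)h'+\E\,e[h].
\]

\begin{lemma}\label{decay}
For $F,P\in\cP$ and $T\ge1$,
\begin{equation}\label{rate}
\big|\E\big[P\cdot(Y[\delta h]F)\circ\Phi_{Th}\big]\big|\le C\,T^{-1/2}.
\end{equation}
The constant depends only on $\beta$, $F$, $P$ and on bounds for $\deg h$ and $|h|$.
\end{lemma}

\begin{proof}
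Write $F_T=F\circ\Phi_{Th}$ and $I_T=\int_0^Te[h]\circ\Phi_{th}\,dt$. Consider, at the point $\Phi_{Th}\al$, the vector
\[
L+T\,Y[(\la^2-4)h']+I_T(\al)\,Y_0 .
\]
By Lemmas \ref{flows} and \ref{comm}, it solves the linearized equation of the flow. Its $n$th component is $O(n+1)$, so it has finite norm $\|\cdot\|$, and such solutions are unique. Hence
\begin{equation}\label{shear}
L(F_T)=(LF)_T+T\,\big(Y[(\la^2-4)h']F\big)_T+I_T\,(Y_0F)_T .
\end{equation}

We first estimate $I_T$. The coefficient of $z$ in $K_k$ is $ie_k/2$, and that in $b_l$ is $\ba_l\al_{l+1}$. By Lemma \ref{flows},
\[
e[h]=Y[h]G_n+J_n,\qquad G_n=-2i\sum_{l<n}\ba_l\al_{l+1},
\]
where $J_n$ is uniformly bounded and involves only the variables within a fixed distance of $n$. By \eqref{inv}, $\E J_n=\E\,e[h]$. Average this identity over $1\le n\le\lceil T\rceil$. The average of the $G_n$ has $L^2$ norm $O(T^{1/2})$, because the $\ba_l\al_{l+1}$ are orthogonal. The average of the $J_n$ has variance $O(T^{-1})$, by independence. Integrating along the flow, which preserves $\mu$, gives
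\begin{equation}\label{IT}
\big\|I_T-T\,\E\,e[h]\big\|_{L^2}\le C\,T^{1/2}.
\end{equation}

Next we estimate $\E[LG]$ for $G=PF_T$. Put $r_k=2\,\mathrm{Re}(\ba_k\al_{k+1})$, with $r_{-1}=0$. The $r_k$ are bounded and orthogonal, and $r_k$ has mean zero in the variable $\al_{k+1}$. By \eqref{cone},
\[
|\E[Gr_k]|\le2\sup|\nabla_{k+1}G|\le Ce^{c|h|T-k}.
\]
Apply \eqref{ibp} to the first term of \eqref{L}. In the second term integrate by parts in $\arg\al_k$, using $\pa\phi_k/\pa\arg\al_k=-r_{k-1}$. The $k$th component of $L$ then contributes
\[
\E\big[G\,\big(\beta(k+2)r_k+(1-\beta k)r_{k-1}\big)\big]
\]
to $\E[LG]$. The factors $k$ cancel in the sum, and
\[
\E[LG]=(\beta+1)\sum_{k\ge0}\E[Gr_k].
\]
The terms with $k\le c|h|T$ add up to $O(T^{1/2})$, by orthogonality and because $G$ is bounded. The others add up to $O(1)$. Thus $|\E[LG]|\le CT^{1/2}$.

Now insert \eqref{shear} in $LG=(LP)F_T+P\,L(F_T)$, use \eqref{IT}, and divide by $T$. This gives \eqref{rate}.
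\end{proof}

\subsection{The mixing property}

The algebra $\cP$ is dense in $L^2(\mu)$, and the flows are commuting isometries of this space. So Lemma \ref{decay} has the following consequence. If $T_j\to\infty$, and $h^{(j)}\to h$ with bounded degrees, then
\begin{equation}\label{weak}
(Y[\delta h]G)\circ\Phi_{T_jh^{(j)}}\to0\quad\text{weakly in }L^2(\mu),\qquad G\in\cD .
\end{equation}
Here we used that $Y[\delta h^{(j)}]G\to Y[\delta h]G$ uniformly.

\begin{lemma}\label{dense}
If $h$ is not constant, then $Y[\delta h]\cD$ is dense in the space of $L^2(\mu)$ functions of mean zero.
\end{lemma}

\begin{proof}
Fix $\Gamma\in L^2(\mu)$. Call a real polynomial $g$ null if $\E[\Gamma\,Y[g]G]=0$ for all $G\in\cD$. We assume that $\delta h$ is null, and we must show that $\Gamma$ is constant.

If $g$ is null, then $\E[\Gamma\cdot(Y[\delta g]G)\circ\Phi_{Tg}]$ does not depend on $T$. By \eqref{weak} it is zero, so $\delta g$ is null. Hence $\delta^jh$ is null for every $j\ge1$.

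Fix $G=F\circ\Phi_{\tilde h}$, with $F\in\cA$ and $\tilde h$ arbitrary, and consider the linear functional $\xi(g)=\E[\Gamma\,Y[g]G]$. We show that $\xi=0$. For any functional $\eta$ on polynomials write $\hat\eta(\nu)=\sum_k\eta(\la^k)\nu^{-k-1}$. The definition of $\delta$ gives
\begin{equation}\label{dual}
\widehat{\eta\circ\delta}=-\pa_\nu\big((\nu^2-4)\hat\eta-\eta(1)\nu\big)+\eta(1)\,\varepsilon,
\qquad\varepsilon=\E\,\frac{2uv}{1-uv}.
\end{equation}
Each Taylor coefficient in $z$ of \eqref{dd} is bounded uniformly for $|w|<1$ and $\al\in\Omega$. Also $|uv|\le|w|^2$. By \eqref{ric}, $\hat\xi$ and $\varepsilon$ are therefore holomorphic in $|w|<1$, and
\begin{equation}\label{edge}
|\hat\xi|\le\frac C{1-|w|^2}.
\end{equation}

We now take $w=\tanh y$ with $y$ real. Then $\nu^2-4=(1-w^2)^2/w^2$ and $(\nu^2-4)\pa_\nu=-\pa_y$. Put $\xi_j=\xi\circ\delta^j$ and
\[
P_0=(\nu^2-4)\hat\xi-\xi(1)\nu,\qquad P_j=(\nu^2-4)\hat\xi_j\quad(j\ge1).
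\]
Since $\delta1=0$, we have $\xi_j(1)=0$ for $j\ge1$. So all the $P_j$ are regular at $w=0$. By \eqref{dual} they are analytic for all real $y$, and
\begin{equation}\label{P}
P_1=\pa_yP_0+\xi(1)(\nu^2-4)\varepsilon,\qquad P_{j+1}=\pa_yP_j\quad(j\ge1).
\end{equation}
By \eqref{edge}, $P_0\to\mp2\xi(1)$ as $y\to\pm\infty$. For real $w\ne0$ we have $v=\bar u$, and $|u|<|w|$ almost surely. Hence
\begin{equation}\label{four}
0\le(\nu^2-4)\varepsilon<\frac2{\cosh^2y}\quad(y\ne0),\qquad
\int_{-\infty}^\infty(\nu^2-4)\varepsilon\,dy<4 .
\end{equation}

The functionals $\xi_1,\xi_2,\dots$ vanish on $h,\delta h,\delta^2h,\dots$. These polynomials have the degrees $\deg h,\deg h+1,\dots$, so their span has finite codimension. The $\xi_j$, $j\ge1$, are thus linearly dependent. By \eqref{P}, $P_1$ solves a nontrivial linear differential equation with constant coefficients, and its primitive is an exponential polynomial.

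By \eqref{P} and \eqref{four}, this primitive has finite limits at both ends of the line. A bounded exponential polynomial is a trigonometric sum, and such a sum has a limit only if it is constant. So $P_1=0$. Integrating \eqref{P} gives
\[
\xi(1)\Big(\int_{-\infty}^\infty(\nu^2-4)\varepsilon\,dy-4\Big)=0,
\]
and therefore $\xi(1)=0$. Then $P_0$ is constant with limit zero, so $\xi=0$.

It follows that $\E[\Gamma\cdot F\circ\Phi_{Tg}]$ is independent of $T$ for every $F\in\cA$ and every $g$. Since $\cA$ is dense, $\Gamma$ is invariant under all the flows. It therefore satisfies the hypothesis of Lemma \ref{ergodic}, and it is constant.
\end{proof}

Let $(x_j,t_j)\to\infty$, and put $T_j=|x_j|+|t_j|$. Every subsequence has a further subsequence along which
\[
h^{(j)}=\frac{x_j\la-t_j(\la^2-2)}{T_j}
\]
converges to a nonconstant polynomial $h$. By \eqref{weak} and Lemma \ref{dense}, $G\circ\Phi_{T_jh^{(j)}}$ tends weakly to zero along it, for every $G\in L^2(\mu)$ of mean zero. This proves (iii). The same argument shows that the flow of $Y[h]$ is mixing for every nonconstant $h$.

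By Birkhoff's theorem, the law in (ii) is then almost surely the empirical law of a single realization, along any fixed line in the $(x,t)$ plane. For example, space averages and time averages of $|\psi|^{2m}$ both converge to
\[
\E|\psi|^{2m}=\frac{m!}{(\beta+1)(\beta+2)\cdots(\beta+m)} .
\]

\subsection{The density of states}

We use the Johnson--Moser theorem for \eqref{zs} with a bounded, uniformly continuous, stationary ergodic potential \cite{JM}. For $\mathrm{Im}\,\zeta>0$, let $(y_1,y_2)$ be the solution which is square integrable at $-\infty$, and let $W(\zeta)=i\,\E[\pa_x\log y_2]$ be its Floquet exponent. Consider \eqref{zs} on a long interval with separated self-adjoint boundary conditions. The theorem states that the number of eigenvalues in $(\zeta_1,\zeta_2)$ per unit length converges almost surely to
\[
\frac1\pi\,\mathrm{Re}\,\big[W(\zeta_2+i0)-W(\zeta_1+i0)\big].
\]

The first equation in \eqref{low} is the Riccati equation for $y_1/y_2$. So \eqref{zs} has a solution with $y_1/y_2=s$ for all $x$. It satisfies $|y_2|^2-|y_1|^2>0$ and
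\[
\pa_x(|y_2|^2-|y_1|^2)=2\,\mathrm{Im}\,\zeta\,(|y_1|^2+|y_2|^2),
\]
so it is square integrable at $-\infty$. Hence $W=\zeta-\E[\ba_0s]$. In \eqref{schur}, $s_1$ is independent of $\al_0$ and has a rotation invariant law. The mean value property gives $\E[s\,|\,\al_0]=z\al_0$, and therefore
\[
W(\zeta)=\zeta-\frac z{\beta+1}.
\]
On the upper side of the gap, $z=\zeta-i\sqrt{1-\zeta^2}$. So $\mathrm{Re}\,W=\beta\zeta/(\beta+1)$ there, which proves (iv) and completes the proof of the theorem.

The gas thus has $2C/\pi$ soliton eigenvalues per unit length, where $C=\beta/(\beta+1)$. The value $C=1$ corresponds to the condensate filling the whole gap, which is the solution $\psi=0$. In the terminology of \cite{TW,CERT}, the gases constructed here are the {\bf diluted condensates} obtained from it, with every dilution factor $0<C<1$. Their kurtosis is
\[
\frac{\E|\psi|^4}{(\E|\psi|^2)^2}=\frac2{2-C},
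\]
in agreement with the range between $1$ and $2$ found in \cite{TW}. Gases with a nonconstant density of states in the gap are not treated here.

\begin{thebibliography}{99}

\bibitem{source} L. F. dos Santos, H. Blas and M. J. B. F. da Silva, \emph{Nonvanishing boundary conditions and dark solitons in the NLS model}, [{\tt arXiv:0906.0131}].

\bibitem{ZS} V. E. Zakharov and A. B. Shabat, \emph{Sov. Phys. JETP} {\bf 37} (1973) 823.\\
L. D. Faddeev and L. A. Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons}, Springer (1987).

\bibitem{BWYZ} M. Bertola, D.-S. Wang, P. Yan and D. Zhu, \emph{Arbitrary-genus dark soliton gases in the defocusing nonlinear Schr\"odinger hydrodynamics}, [{\tt arXiv:2605.18651}].

\bibitem{YGC} D. Yan, X. Geng and M. Chen, \emph{Long-time asymptotics of a full arbitrary-genus dark soliton gas for the defocusing nonlinear Schr\"odinger equation}, [{\tt arXiv:2606.22438}].

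\bibitem{TW} A. Tovbis and F. Wang, \emph{Spectral theory of soliton gases for the defocusing NLS equation}, [{\tt arXiv:2503.01132}].

\bibitem{CE} T. Congy and G. A. El, \emph{Soliton gas resolution and statistics of random wave fields in semiclassical integrable turbulence}, [{\tt arXiv:2605.06306}].

\bibitem{RZ} C. Remling and J. Zeng, \emph{Reflectionless Dirac operators and canonical systems}, [{\tt arXiv:2410.20218}].

\bibitem{Mar} V. A. Marchenko, \emph{The Cauchy problem for the KdV equation with non-decreasing initial data}, in \emph{What is Integrability?}, Springer (1991).

\bibitem{Vek} V. E. Vekslerchik, \emph{`Universality' of the Ablowitz--Ladik hierarchy}, [{\tt solv-int/9807005}].

\bibitem{Simon} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle}, Parts 1 and 2, American Mathematical Society (2005).

\bibitem{CS} M. J. Cantero and B. Simon, \emph{Poisson brackets of orthogonal polynomials}, \emph{J. Approx. Theory} {\bf 158} (2009) 3.

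\bibitem{Gibbs} H. Spohn, \emph{J. Math. Phys.} {\bf 63} (2022) 033305.\\
T. Grava and G. Mazzuca, \emph{Commun. Math. Phys.} {\bf 399} (2023) 1689.

\bibitem{ZC} D.-J. Zhang and S.-T. Chen, \emph{Symmetries for the Ablowitz--Ladik hierarchy: II}, [{\tt arXiv:1004.0991}].

\bibitem{NS} O. Babelon, D. Bernard and F. A. Smirnov, \emph{Commun. Math. Phys.} {\bf 186} (1997) 601.\\
A. Nakayashiki and F. A. Smirnov, \emph{Commun. Math. Phys.} {\bf 217} (2001) 623.

\bibitem{shear} B. Marcus, \emph{Ann. of Math.} {\bf 105} (1977) 81.\\
R. Tiedra de Aldecoa, \emph{Commutator criteria for strong mixing}, \emph{Ergodic Theory Dynam. Systems} {\bf 37} (2017) 308.

\bibitem{JM} R. Johnson and J. Moser, \emph{Commun. Math. Phys.} {\bf 84} (1982) 403.\\
R. Giachetti and R. Johnson, \emph{The Floquet exponent for two-dimensional linear systems with bounded coefficients}, \emph{J. Math. Pures Appl.} {\bf 65} (1986) 93.

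\bibitem{CERT} T. Congy, G. A. El, G. Roberti and A. Tovbis, \emph{Dispersive hydrodynamics of soliton condensates for the Korteweg--de Vries equation}, [{\tt arXiv:2208.04472}].

\end{thebibliography}
\end{document}
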